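\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{fact}{Fact}
\renewcommand{\phi}{\varphi}
\newcommand{\defin}[1]{\textbf{#1}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\UpKnow}{\mathrm{UpKnow}}
\newcommand{\Know}{\mathrm{Know}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\set}{\mathsf{set}}
\newcommand{\tick}{\mathsf{tick}}
\newcommand{\blank}{{\sqcup}}
\newcommand{\dexp}{$2$-\textsc{ExpTime}}

\title{A Short Proof for Almost-Sure Winning in Concurrent Stochastic
Games with Imperfect Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Two players, Eve and Adam, move simultaneously in a finite stochastic
arena, and each has only a partial view of the current state. For
reachability and B\"uchi objectives, deciding whether Eve can win with
probability one is known to be \dexp-complete. Moreover, when she can, it
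is enough for her to play uniformly over a set of actions that depends
only on the states she considers possible.

We give a short, self-contained proof of this theorem. The upper bound
and the form of the strategies come from two lemmas: a subset
construction certifies that a given strategy wins, and merging the
histories of an arbitrary winning strategy yields a strategy with such a
certificate. The lower bound reuses the first lemma in a reduction with
three kinds of transitions. It holds even when Eve is blind.
\end{abstract}

\section{Introduction}

Games on finite graphs model the interaction of a controller, Eve, with a
hostile environment, Adam. When the two act at the same time, keep some of
their variables private and are subject to random events, the appropriate
model is a concurrent stochastic game with imperfect information on both
sides. The basic qualitative question is whether Eve has a strategy that
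meets her objective with probability $1$ against every strategy of Adam.

Gripon and Serre~\cite{GS} and, independently, Bertrand, Genest and
Gimbert~\cite{BGG08,BGG09} settled this question for reachability and
B\"uchi objectives. The problem is \dexp-complete, and Eve only needs to
remember her \emph{knowledge}, the set of states compatible with what she
has done and seen.

This paper gives a simpler proof of that result
(Theorems~\ref{thm:buchi}, \ref{thm:reach} and~\ref{thm:hard}). Once Eve's
strategy is fixed, call a position a \emph{shelter} if Adam can surely
avoid the final states from there. A finite-memory strategy that cannot
reach a shelter wins almost surely (Lemma~\ref{lem:shelter}). Conversely,
take any winning strategy, and allow at knowledge $K$ every action that it
ever uses at knowledge $K$. The resulting strategy cannot reach a shelter,
because Adam could use that shelter against the original strategy too
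(Lemma~\ref{lem:merge}). This is the whole proof of the upper bound. For
the lower bound, Eve secretly watches one cell of an exponentially long
queue, and the arena stores only the content of that cell and one bit of
its position.
\smallskip

\noindent{\bf Related work.} The subset construction of
Lemma~\ref{lem:shelter} goes back to Reif~\cite{Reif84}, and it is applied
to Adam in both \cite{GS} and~\cite{BGG08}. Both papers also use
strategies of Adam that first steer the play to a chosen position and then
start afresh. The merging of Lemma~\ref{lem:merge} is a simple form of the
\emph{projected strategies} that Chatterjee, Chmel\'{\i}k and
Tracol~\cite{CCT} define for finite-memory strategies in one-player games.
We apply it to arbitrary strategies facing an opponent. In the lower
bound, the ideas of a secretly watched cell, a secret address bit and
restarts are taken from~\cite{GS}, which builds on~\cite{CDHR07}. Checking
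a binary counter one bit at a time and simulating a tape by a queue are
folklore. As in the corrected version of~\cite{GS}, players see their own
actions. Chatterjee and Doyen~\cite{CD} showed that knowledge does not
suffice otherwise.
\smallskip

\noindent{\bf Comparison with the earlier proofs.} The proof in~\cite{GS}
defines the set of winning knowledges and shows that Eve can stay in it.
It then solves positive winning in one-player safety and co-B\"uchi games
in order to restrict Adam to finite memory, and ends with a ranking
argument in the product with that memory. The proof in the
preprint~\cite{BGG08} computes the losing knowledges as the limit of a
sequence of auxiliary games, combines Adam's strategies in these games by
randomisation, and uses K\"onig's lemma to get uniform bounds. We need
none of these steps, since we never determine which knowledges are winning
and we only modify one given strategy. In the reduction sketched
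in~\cite{GS}, Adam writes out whole configurations and Eve may accuse him
through a verification protocol. In ours, each round is one step of the
machine and all checks are automatic.

One point of the statement needs care. For reachability, knowledge must be
computed after making the final states absorbing, which has the same
purpose as the pessimistic beliefs of~\cite{BGG08}. This convention is not
stated in \cite[Theorem~1]{GS}, and Example~\ref{ex:absorbing} shows that
the claim about strategies is false without it. The decision problem is
unaffected.

\section{Definitions}

We write $\mathcal{D}(X)$ for the set of probability distributions on a
finite set $X$, and $\varepsilon$ for the empty word.

\subsection{Arenas}

An \defin{arena} $\mathcal{A}=\langle S,\Sigma_E,\Sigma_A,\delta,\sim_E,
\sim_A\rangle$ consists of finite non-empty sets of states, of actions of
Eve and of actions of Adam, a transition function
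$\delta:S\times\Sigma_E\times\Sigma_A\to\mathcal{D}(S)$, and one
equivalence relation on $S$ for each player. For $X\in\{E,A\}$, the
classes of $\sim_X$ are the \defin{observations} of $X$. They form a set
$O_X$, and $[s]_X$ is the class of $s$. Eve is \defin{blind} if $|O_E|=1$.

A \defin{play} is an infinite sequence $s_0(a_0,b_0)s_1(a_1,b_1)\cdots$
with $\delta(s_j,a_j,b_j)(s_{j+1})>0$ for all $j$. A \defin{partial play}
is a prefix ending in some state $s_n$. Eve's \defin{view} of it is the
word $a_0[s_1]_E\cdots a_{n-1}[s_n]_E$, and Adam's view is
$b_0[s_1]_A\cdots b_{n-1}[s_n]_A$. The initial state will be fixed, so its
observation is omitted.

\subsection{Strategies}

A \defin{strategy} of player $X$ is a map
$(\Sigma_X O_X)^*\to\mathcal{D}(\Sigma_X)$. It is \defin{pure} if it
always selects a single action. If $\psi$ is a strategy and $u$ is a view,
then $\psi_u:u'\mapsto\psi(uu')$ is again a strategy.

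A \defin{finite-memory uniform strategy} of Eve is given by a tuple
$\phi=(M,m_0,\Up,\Act)$, where $M$ is a finite set, $m_0\in M$,
$\Up:M\times\Sigma_E\times O_E\to M$, and $\Act$ maps each $m\in M$ to a
non-empty subset of $\Sigma_E$. Eve starts with memory $m_0$. With memory
$m$, she draws an action $a$ uniformly from $\Act(m)$, receives an
observation $o$, and changes her memory to $\Up(m,a,o)$.

\subsection{Probability Space and Objectives}

An initial state $s_0$ and strategies $\phi$ of Eve and $\psi$ of Adam
determine a probability measure on plays. After a partial play with last
state $s$ and views $u_E$ and $u_A$, the next round is $(a,b)s'$ with
probability
$\phi(u_E)(a)\cdot\psi(u_A)(b)\cdot\delta(s,a,b)(s')$.

A \defin{game} is an arena together with an initial state $s_0$, a set
$F\subseteq S$ of \defin{final states} and an objective. The
\defin{reachability} objective asks for at least one visit to $F$, and the
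\defin{B\"uchi} objective for infinitely many. A strategy of Eve is
\defin{almost-surely winning} if the objective holds with probability $1$
against every strategy of Adam.

\section{Knowledge and Strategy Graphs}

Fix a game. For $K\subseteq S$, $a\in\Sigma_E$ and $o\in O_E$, let
\[
\UpKnow(K,a,o)=\{s'\in o\mid \delta(s,a,b)(s')>0
\text{ for some } s\in K,\ b\in\Sigma_A\}.
\]
Eve's \defin{knowledge} after a view is defined by
$\Know(\varepsilon)=\{s_0\}$ and $\Know(uao)=\UpKnow(\Know(u),a,o)$.
Induction on the length of $u$ gives the following.

\begin{fact}\label{fact:know}
$\Know(u)$ is the set of last states of the partial plays from $s_0$ of
which Eve's view is $u$.
\end{fact}

A \defin{knowledge-only uniform strategy} is one of the form
$(2^S,\{s_0\},\UpKnow,\Act)$. It is determined by its table $\Act$.

Let $\phi=(M,m_0,\Up,\Act)$ be any finite-memory uniform strategy. Its
\defin{graph} $G_\phi$ has vertex set $V=S\times M$. For $b\in\Sigma_A$,
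it has an edge $(s,m)\xrightarrow{b}(s',m')$ whenever some $a\in\Act(m)$
satisfies
\[
\delta(s,a,b)(s')>0\qquad\text{and}\qquad m'=\Up(m,a,[s']_E).
\]
A vertex is \defin{final} if its state is final, and \defin{reachable} if
some path leads to it from $(s_0,m_0)$. Adam's view of a path is defined
as for partial plays, from the labels and the states. A path
\defin{follows} a pure strategy $\psi$ of Adam if each label is the action
that $\psi$ selects on the view of the path so far.

\begin{definition}
A vertex $v$ of $G_\phi$ is a \defin{shelter} if Adam has a pure strategy
$\psi$ such that no path that starts in $v$ and follows $\psi$ contains a
final vertex.
\end{definition}

\section{B\"uchi Objectives}

\begin{theorem}\label{thm:buchi}
Whether Eve has an almost-surely winning strategy in a given B\"uchi game
is decidable in doubly exponential time. If she has one, then she has a
knowledge-only uniform one, which can be computed in the same time.
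\end{theorem}

We start with a sufficient condition for a fixed strategy to win.

\subsection{Strategies Without Reachable Shelters}

\begin{lemma}\label{lem:shelter}
Let $\phi$ be a finite-memory uniform strategy, and let $V$ be the vertex
set of $G_\phi$.
\begin{enumerate}
\item[(a)] The shelters can be computed in time $2^{O(|V|)}$ times a
polynomial in the size of the game.
\item[(b)] If no reachable vertex is a shelter, then $\phi$ is
almost-surely winning for the B\"uchi objective.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X\subseteq V$, $b\in\Sigma_A$ and $o\in O_A$, let $\Post(X,b,o)$ be
the set of $b$-successors of vertices of $X$ whose state lies in $o$. Let
$R_0$ be the family of subsets of $V$ that contain a final vertex, and let
\[
R_{k+1}=R_k\cup\{X\subseteq V\mid
\forall b\ \exists o\ \ \Post(X,b,o)\in R_k\}.
\]
Then $R_{N+1}=R_N$ for some $N\le 2^{|V|}$.

If $\{v\}\notin R_N$, then $v$ is a shelter. Indeed, Adam can maintain a
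set $X\notin R_N$ containing the current vertex, starting from $\{v\}$. He
plays an action $b$ such that $\Post(X,b,o)\notin R_N$ for all $o$, and on
observing $o$ he replaces $X$ by $\Post(X,b,o)$. As $X\notin R_0$, the
current vertex is never final.

For the converse, let $\eta$ be the least positive transition probability
divided by $|\Sigma_E||\Sigma_A|$. By the \emph{play from} a vertex
$(s,m)$ we mean the play in which the initial state is $s$ and Eve uses
$\phi$ with initial memory $m$. We prove by induction on $k$:
\begin{quote}
$(*)$ For every $X\in R_k$ and every strategy $\psi$ of Adam, there is
$v\in X$ such that the play from $v$ against $\psi$ visits $F$ within $k$
rounds with probability at least $\eta^k$.
\end{quote}
For $k=0$, take a final vertex of $X$. For the inductive step we may
assume $X\in R_{k+1}\setminus R_k$. Choose $b$ with
$\psi(\varepsilon)(b)\ge 1/|\Sigma_A|$, and then $o$ with
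$\Post(X,b,o)\in R_k$. The induction hypothesis for $\psi_{bo}$ gives a
vertex $v'\in\Post(X,b,o)$. Take $v\in X$ with $v\xrightarrow{b}v'$. From
$v$, with probability at least $\eta$, Adam plays $b$ and the first round
leads to $v'$. From then on he uses $\psi_{bo}$. This proves $(*)$.

In particular, if $\{v\}\in R_N$, then $v$ is not a shelter. So the
shelters are the vertices $v$ with $\{v\}\notin R_N$, and (a) follows.

For (b), fix $\psi$ and condition on a partial play of positive
probability. The rest of the play is the play from a reachable vertex $v$
against some $\psi_u$. Since $\{v\}\in R_N$, by $(*)$ it visits $F$ within
$N$ rounds with probability at least $\eta^N$. Hence, for all $t$ and $j$,
the probability that none of $s_t,\dots,s_{t+jN}$ is final is at most
$(1-\eta^N)^j$. Letting $j$ tend to infinity, we see that for every $t$
the play almost surely visits $F$ at or after time $t$.\qed
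\end{proof}

\subsection{Proof of Theorem~\ref{thm:buchi}}

\begin{lemma}\label{lem:merge}
If Eve has an almost-surely winning strategy in a B\"uchi game, then she
has a knowledge-only uniform strategy whose graph has no reachable
shelter.
\end{lemma}

\begin{proof}
Let $\theta$ be almost-surely winning. Call a view
$a_0o_1\cdots a_{n-1}o_n$ \emph{admissible} if
$\theta(a_0o_1\cdots a_{j-1}o_j)(a_j)>0$ for all $j<n$. If $K$ is the
knowledge after some admissible view, let
\[
\Act(K)=\{a\mid \theta(u)(a)>0\text{ for some admissible $u$ with }
\Know(u)=K\}.
\]
For any other $K$, let $\Act(K)=\Sigma_E$. Let $\phi$ be the
knowledge-only uniform strategy with this table.

Every reachable vertex $(s,K)$ of $G_\phi$ satisfies $s\in K=\Know(u)$ for
some admissible $u$. This is true of $(s_0,\{s_0\})$. Suppose that it is
true of $(s,K)$, and that $a\in\Act(K)$ gives an edge to $(s',K')$. Then
$\theta(u')(a)>0$ for some admissible $u'$ with $\Know(u')=K$. So
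$u'a[s']_E$ is admissible, its knowledge is $K'$, and $s'\in K'$.

Now suppose that a reachable vertex $(s,K)$ is a shelter, with witness
$\psi$. Take $u$ as above. By Fact~\ref{fact:know}, there is a partial
play $\lambda$ from $s_0$ to $s$ of which Eve's view is $u$. Let Adam
first play his actions in $\lambda$, whatever he observes, and then play
$\psi$ as if the game had just begun. Against $\theta$, the prefix
$\lambda$ has positive probability, since $u$ is admissible.

Consider any extension of $\lambda$ of positive probability. All of Eve's
views along it are admissible, so each of her actions belongs to $\Act$ of
her current knowledge. Therefore, from the end of $\lambda$ on, the pairs
(state, knowledge) form a path of $G_\phi$ that starts in $(s,K)$ and
follows $\psi$. Such a path has no final vertex. So with positive
probability $F$ is visited only finitely often, which contradicts the
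choice of $\theta$.\qed
\end{proof}

By Lemmas~\ref{lem:shelter}(b) and~\ref{lem:merge}, Eve wins almost surely
if and only if some knowledge-only uniform strategy has no reachable
shelter, and every such strategy is almost-surely winning. There are at
most $2^{|\Sigma_E|2^{|S|}}$ tables. Each graph has $|S|2^{|S|}$ vertices,
so by Lemma~\ref{lem:shelter}(a) each table can be tested in doubly
exponential time. Trying them all proves Theorem~\ref{thm:buchi}.

\section{Reachability Objectives}

Let $\mathcal{A}_F$ be obtained from $\mathcal{A}$ by making the final
states absorbing, that is, by setting $\delta(s,a,b)(s)=1$ for all
$s\in F$ and all $a,b$.

\begin{theorem}\label{thm:reach}
Whether Eve has an almost-surely winning strategy in a given reachability
game is decidable in doubly exponential time. If she has one, then she has
a knowledge-only uniform one, with knowledge computed in $\mathcal{A}_F$,
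and it can be computed in the same time.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:reach}}

The arenas $\mathcal{A}$ and $\mathcal{A}_F$ have the same strategies, and
they behave identically up to the first visit to $F$. So each pair of
strategies reaches $F$ with the same probability in both. In
$\mathcal{A}_F$ the reachability and B\"uchi objectives coincide, and
Theorem~\ref{thm:buchi} applies. This proves Theorem~\ref{thm:reach}.

Knowledge computed in $\mathcal{A}$ itself would not be enough.

\begin{example}\label{ex:absorbing}
Adam has one action, and Eve has actions $1$ and $2$. The first round
leads to a uniformly random state $(j,k)\in\{1,2\}^2$, of which Eve
observes only $j$. This state is final if and only if $j\neq k$. The
second round leads to a state $t_k$, where $t_1\sim_E t_2$. From $t_k$,
action $k$ leads to a final sink and the other action to a non-final sink.
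Eve always wins by playing $j$ in the third round. But her knowledge in
$\mathcal{A}$ is then $\{t_1,t_2\}$ for both values of $j$. A strategy
based on it plays some action $a$ with positive probability in both cases,
and thereby loses when $j=k\neq a$.
\end{example}

\subsection{Complexity Lower Bound}

\begin{theorem}\label{thm:hard}
For reachability games, and for B\"uchi games, deciding whether Eve has an
almost-surely winning strategy is \dexp-complete. It is already
\dexp-hard when Eve is blind and there is a single final state, which is
absorbing.
\end{theorem}

Only hardness remains to be shown. We reduce from alternating Turing
machines, written in a form where the head always moves to the right.

A \defin{queue machine} has a finite set $Q$ of control states with an
initial state $q_0$, a finite alphabet $\Gamma$ with a blank $\blank$, a
non-empty set of \defin{rules}
\[
\Delta\subseteq Q\times\Gamma\times\Gamma\times(Q\setminus\{q_0\})^2,
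\]
and an integer $n\geq1$ written in unary. Put $L=2^n$. A
\defin{configuration} is a pair $(q,w)$ with $q\in Q$ and
$w=w[0]\cdots w[L-1]\in\Gamma^L$. The initial configuration is
$(q_0,\blank^L)$. A rule $(p,\gamma,\gamma',q_1,q_2)$ \defin{applies} to
$(q,w)$ if $p=q$ and $\gamma=w[0]$. Its \defin{successors} are then
$(q_1,w')$ and $(q_2,w')$, where $w'=w[1]\cdots w[L-1]\gamma'$. The
machine is \defin{perpetual} if there is a set $C$ of configurations,
containing the initial one, such that every member of $C$ has an
applicable rule with both successors in $C$.

\begin{lemma}\label{lem:queue}
Deciding whether a queue machine is perpetual is \dexp-hard.
\end{lemma}

\begin{proof}
Every language in \dexp{} is decided by an alternating one-tape Turing
machine that uses space $2^{P(\ell)}$ on inputs of length $\ell$, for some
polynomial $P$~\cite{CKS}. We make the usual normalisations. All
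computations halt, and every step moves the head. A branching step has two
alternatives, which move right and differ only in the next state. The
given input is stored in the finite control, and the machine starts on a
blank tape in a state that it never re-enters.

Choose $n$ so that $L$ cells suffice, and close the tape into a cycle. The
queue holds the tape, read rightwards from the scanned cell. A
deterministic step to the right is a rule with $q_1=q_2$. An existential
branching gives two such rules, and a universal branching gives one rule
with two targets. Accepting states loop on every letter, and rejecting
states have no rule.

A step to the left must turn a queue $\gamma u\alpha$, with
$\alpha\in\Gamma$, into $\alpha\gamma'u$. The queue machine pops $\gamma$,
pushes a new letter $\#$, and holds $\gamma'$ in its control. It then
repeatedly pops a letter, pushes the letter it holds, and holds the letter
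just popped. When $\#$ comes to the front, the queue is $\#\gamma'u$ and
the letter held is $\alpha$. The next step is simulated by reading $\#$ as
$\alpha$.

This queue machine is built in polynomial time, and it is perpetual
exactly when the Turing machine accepts.\qed
\end{proof}

\noindent{\bf The game.} Fix a queue machine. In our game, Adam runs the
machine by naming rules, and Eve watches the cell at some position $x$ of
the queue. The arena stores the content $z$ of this cell and one bit
$\beta$ of $x$, at a random index $i$ that Eve does not know.

There are two absorbing states $\top$ and $\bot$, and only $\top$ is
final. The other states are the tuples $(q,z,i,\beta)$ with $q\in Q$,
$z\in\Gamma$, $0\le i<n$ and $\beta\in\{0,1\}$. The play starts in
$(q_0,\blank,i,0)$ for a uniformly random $i$. (Formally, $s_0$ is an
extra state whose transitions are the average of those of these $n$
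states.) Eve is blind, and Adam observes only the component $q$ of a
tuple. Adam's actions are the rules. Eve's actions are $\set(j,c)$, for
$0\le j<n$ and $c\in\{0,1\}$, and $\tick(k)$, for $0\le k\le n$.

Let the state be $(q,z,i,\beta)$, and let Adam play
$(p,\gamma,\gamma',q_1,q_2)$. If Eve plays $\set(j,c)$, the next state is
$(q_0,\blank,i,\beta')$, where $\beta'=c$ if $j=i$ and $\beta'=\beta$
otherwise. If she plays $\tick(k)$, the first matching case below is used.
\begin{enumerate}
\item If $i<k$ and $\beta=1$, or if $i=k$ and $\beta=0$, go to $\bot$.
\item If $p\neq q$, or if $k=n$ and $\gamma\neq z$, go to $\top$.
\item Otherwise go to $(q',z',i,\beta')$. A fair coin chooses $q'$ between
$q_1$ and $q_2$. We put $z'=\gamma'$ if $k=n$ and $z'=z$ otherwise. We put
$\beta'=1-\beta$ if $i\le k$ and $\beta'=\beta$ otherwise.
\end{enumerate}
The game is built in polynomial time, and its reachability and B\"uchi
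objectives coincide.

Eve's actions alone determine a \defin{counter} $x\in\{0,\dots,L-1\}$,
with bits $x_0,\dots,x_{n-1}$ starting from the least significant.
Initially $x=0$. The action $\set(j,c)$ sets $x_j$ to $c$, and a tick
decrements $x$ modulo $L$. The action $\tick(k)$ is \defin{correct} if $k$
is the least index with $x_k=1$, or if $k=n$ and $x=0$.

A tick is incorrect exactly when case~1 holds for some $i$ with
$\beta=x_i$. A correct $\tick(k)$ flips exactly the bits $x_i$ with
$i\le k$. So, as long as all ticks are correct, the state is either $\top$
or of the form $(q,z,i,x_i)$.

Say that the state \defin{tracks} a configuration $(q,w)$ if it equals
$(q,w[x],i,x_i)$, where $x$ is the current counter. The initial
configuration is tracked at the start, and after any $\set$ action played
in a state $(q,z,i,x_i)$.

\begin{fact}\label{fact:track}
Suppose that the state tracks $(q,w)$, Eve plays the correct tick and Adam
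plays a rule $r$. If $r$ applies to $(q,w)$, then the next state tracks
the successor chosen by the coin. If $r$ does not apply and $x=0$, then
the next state is $\top$.
\end{fact}

\begin{proof}
Case~1 does not hold, and $k=n$ if and only if $x=0$, in which case
$z=w[0]$. This gives the second claim, and shows that an applicable rule
falls under case~3. There, if $x>0$, then $z'=w[x]=w'[x-1]$. If $x=0$,
then $z'=\gamma'=w'[L-1]$.\qed
\end{proof}

As \dexp{} is closed under complement, Theorem~\ref{thm:hard} follows from
Lemma~\ref{lem:queue} and the next proposition.

\begin{proposition}
Eve has an almost-surely winning strategy if and only if the queue machine
is not perpetual.
\end{proposition}

\begin{proof}
Suppose that the machine is perpetual, with witness $C$. Adam maintains a
configuration in $C$, starting from the initial one, and plays an
applicable rule with both successors in $C$. If he then observes $q_0$,
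which signals a $\set$ action, he returns to the initial configuration.
Otherwise he moves to the successor whose control state he observes. By
Fact~\ref{fact:track}, as long as all ticks are correct, the state tracks
his configuration, so it is not $\top$.

Fix any strategy of Eve. If it almost surely plays only correct ticks,
then it reaches $\top$ with probability $0$. Otherwise, it plays with
positive probability some finite sequence of actions that ends with its
first incorrect tick. Since Eve is blind, her actions are independent of
$i$. So, given this sequence, case~1 sends the play to $\bot$ with
probability at least $1/n$. In neither situation does she win almost
surely.

Now suppose that the machine is not perpetual. Let $\phi$ be the
finite-memory uniform strategy whose memory is the counter, and which
allows all $\set$ actions and the correct tick. By
Lemma~\ref{lem:shelter}(b), it suffices to show that no reachable vertex
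$v$ of $G_\phi$ is a shelter. We may assume that $v$ is not final. Then
$v$ has the form $((q,z,i,x_i),x)$, or it is the initial vertex, which has
all the outgoing edges of $((q_0,\blank,0,0),0)$. Given a pure strategy
$\psi$ of Adam, we find a path from $v$ that follows $\psi$ and reaches
$\top$.

The path begins with $n$ actions $\set(0,y_0),\dots,\set(n-1,y_{n-1})$,
which give the counter a value $y$ to be chosen below. The state then
tracks the initial configuration. Adam has only observed $q_0$, so his
view $u$ does not depend on $y$.

Consider the runs of the machine from the initial configuration in which
$\psi_u$ names each rule, either target may be chosen, and $\psi_u$
observes the chosen control state. If every rule named in these runs were
applicable, their configurations would witness that the machine is
perpetual. So in one of these runs, the first $t$ rules apply and the next
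one does not, for some $t\ge0$.

Take $y=t\bmod L$, and continue the path with correct ticks, choosing the
coins as in this run. By Fact~\ref{fact:track}, the states track the
configurations of the run for $t$ rounds. The counter is then $0$ and Adam
names a rule that does not apply, so the next state is $\top$.\qed
\end{proof}

\section{Discussion}

The upper bound rests on one observation: Adam's ability to avoid $F$
\emph{surely} depends only on which actions Eve may play, and it is
inherited when her actions are restricted. A shelter against the merged
strategy can therefore be used against the original one, whatever memory
the latter has. The only analysis of a winning probability that is needed
to certify a strategy is Lemma~\ref{lem:shelter}, which serves both
objectives and both bounds.

The reduction shows that the second exponential does not require Eve to
observe anything. It is enough that her actions are hidden from Adam. By
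contrast, the problem is in \textsc{ExpTime} when Adam is perfectly
informed~\cite{CDHR07}.

Our algorithm, like that of~\cite{GS}, enumerates strategies. The longer
argument of \cite{BGG08,BGG09} also gives a fixpoint algorithm and a
determinacy theorem: when Eve does not win almost surely, a single
strategy of Adam wins with positive probability against all of hers. These
results go beyond the theorem considered here, and we have not reproved
them.

\end{document}
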